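# The coexistence phase diagram of positively correlated symbiotic branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the Döring–Mytnik conjecture on symbiotic branching on $\mathbb Z^d$, $d\ge3$, with correlation $\rho\in(0,1)$. As conjectured, a strictly decreasing critical curve $\gamma_c(\rho)$ separates coexistence from non-coexistence, and it converges to the parabolic Anderson threshold as $\rho\uparrow1$. Contrary to the conjecture, the curve comes down from infinity at $\rho_d=\cos\frac{2\pi}{d+2}$ rather than at $0$. Coexistence is possible at every finite branching rate if and only if $\rho\le\rho_d$. It is possible at infinite rate if and only if $\rho<\rho_d$.

## 1. Introduction

Let $\Delta$ be the generator of rate-one simple random walk on $\mathbb Z^d$. The symbiotic branching model of Etheridge and Fleischmann [EF] is
$$
du_t(x)=\Delta u_t(x)\,dt+\sqrt{\gamma u_t(x)v_t(x)}\,dB^1_t(x),\qquad
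dv_t(x)=\Delta v_t(x)\,dt+\sqrt{\gamma u_t(x)v_t(x)}\,dB^2_t(x).
$$
The Brownian motions $B^1(x),B^2(x)$ have correlation $\rho$, and different sites have independent noises.

From a summable initial state, the total masses $U_t=\langle u_t,1\rangle$ and $V_t=\langle v_t,1\rangle$ are nonnegative martingales. *Coexistence is possible* if $P(U_\infty V_\infty>0)>0$ for some summable initial state. We call a summable state *mixed* if $U_0V_0>0$.

**Previous results.** For $\rho\in(-1,0]$, coexistence is possible exactly when $d\ge3$, whatever the value of $\gamma\in(0,\infty]$. This is due to Dawson and Perkins [DP], Klenke and Mytnik [KM], and Döring and Mytnik [DM2]. For $\rho\in(0,1)$, $\gamma<\infty$ and $d\le2$ it is impossible [BDE].

For $\rho=1$ and $u=v$ one obtains the parabolic Anderson model (PAM)
$$dw=\Delta w\,dt+\sqrt\gamma\,w\,dB .$$
Let $d\geq3$ and let $G$ be the Green function of the walk. There is $\gamma_*\in[2/G(0),\infty)$ such that the total mass of the PAM started from $\delta_0$ survives with positive probability if $\gamma<\gamma_*$, and tends to $0$ almost surely if $\gamma>\gamma_*$ ([GH]; see also [GM]). Glöde and Mytnik [GM] proved that $\gamma_*$ is the coexistence threshold at $\rho=1$ also when $u_0\ne v_0$. Avneri and Mytnik [AM] treated $\rho=1$ on the real line.

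Both [GM] and [AM] single out the case $\rho\in(0,1)$, $d\ge3$ as open. Second moments give coexistence for small $\gamma$. To my knowledge, non-coexistence had not been proved for any parameters in this range.

Döring and Mytnik ([DM1, Conjecture 2.13], [DM2, §2.3]) conjectured a strictly decreasing critical curve that comes down from infinity at $\rho=0$ and converges to $\gamma_*$ at $\rho=1$. They also conjectured that at $\gamma=\infty$ coexistence is impossible for every $\rho>0$.

**Results.** From now on $d\ge3$ and $\rho\in(0,1)$. Put
$$
p=\frac{\pi}{\arccos(-\rho)}\in(1,2),\qquad \rho_d=\cos\frac{2\pi}{d+2}.
$$
Then $p$ decreases in $\rho$ and equals $1+2/d$ at $\rho_d$. For example, $\rho_3=(\sqrt5-1)/4$ and $\rho_4=1/2$.

**Theorem 1.** There is $\gamma_c(\rho)\in(0,\infty]$ such that the following hold for finite $\gamma$.

(a) If $\gamma<\gamma_c(\rho)$, then $P(U_\infty V_\infty>0)>0$ from every mixed state. If $\gamma>\gamma_c(\rho)$, coexistence is impossible.

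(b) $\gamma_c(\rho)=\infty$ if and only if $\rho\le\rho_d$. For $\rho>\rho_d$,
$$\frac{2\gamma_*}{1+\rho}\le\gamma_c(\rho)\le\frac{4}{(1+\rho)(1+2/d-p)} .$$

(c) The function $(1+\rho)\gamma_c(\rho)$ is nonincreasing, so $\gamma_c$ is strictly decreasing on $(\rho_d,1)$. Moreover,
$$\lim_{\rho\downarrow\rho_d}\gamma_c(\rho)=\infty,\qquad \lim_{\rho\uparrow1}\gamma_c(\rho)=\gamma_* .$$

(d) From any constant initial state with $u_0,v_0>0$, we have $u_t(0)v_t(0)\to0$ in probability if and only if coexistence is impossible.

**Theorem 2.** For the infinite rate model, coexistence is possible if and only if $\rho<\rho_d$.

We do not decide what happens at $\gamma=\gamma_c(\rho)<\infty$. The conjecture makes no prediction there.

**Methods.** As in [DP, BDE], linear functionals of the system are time-changed Brownian motions in a wedge. The positive harmonic function of the wedge yields an exact moment identity of order $p$, which replaces second moments. Monotonicity comes from a holomorphic form of the self-duality of [M, EF], combined with an interpolation in the spirit of [CFG]. The borderline $\rho=\rho_d$ needs a multiscale argument.

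The exponent $1+2/d$ also occurs for directed polymers [V, J]. The idea of counting high peaks in a space-time box, used in Section 5, is inspired by Junk [J].

## 2. Preliminaries

Let $P_t=e^{t\Delta}$, with kernel $k_t$. Let $\chi(x)=(1+|x|)^{-d-1}$, so that
$$\chi*\chi\le C\chi,\qquad \chi(x+y)\le(1+|y|)^{d+1}\chi(x).$$
We work on the state space $\{\langle u+v,\chi\rangle<\infty\}$. On it the system has a solution that is unique in law and strong Markov, and that satisfies the usual mild equations ([BDE, §3], [DM1, §2]).

For $\phi\in\{1,\chi\}$, the drift and diffusion coefficient of $\langle u+v,\phi\rangle$ are bounded by $C\langle u+v,\phi\rangle$. Hence, for all $n\geq1$,
$$E\sup_{s\le t}\langle u_s+v_s,\phi\rangle^n\le C_{n,t,\gamma}\langle u_0+v_0,\phi\rangle^n. \tag{1}$$

### The wedge

Put
$$\alpha=\pi/p,\qquad \beta=2-p\in(0,1),\qquad \kappa=d(p-1)/2 .$$
Thus $\kappa>1$, $\kappa=1$, $\kappa<1$ correspond to $\rho<\rho_d$, $\rho=\rho_d$, $\rho>\rho_d$. Identify a point $(u,v)$ of the quadrant with
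$$z=e^{i\alpha/2}u+e^{-i\alpha/2}v\in\mathbb K:=\{|\arg z|\le\alpha/2\}.$$
Since $\cos\alpha=-\rho$, the system becomes
$$dZ_t(x)=\Delta Z_t(x)\,dt+\sqrt{\gamma\sigma(Z_t(x))}\,dB_t(x),\qquad \sigma(z)=(1-\rho^2)uv,$$
with independent standard planar Brownian motions $B(x)$. We write $\mathsf Z_t=\langle Z_t,1\rangle$, and $\mathsf z=\langle z,1\rangle$ for a summable state $z$. The planar Laplacian is
$$\nabla^2=(1-\rho^2)^{-1}(\partial_u^2+2\rho\,\partial_u\partial_v+\partial_v^2).$$

The function $h(z)=\operatorname{Re}z^p\le|z|^p$ is harmonic and positive inside $\mathbb K$. It vanishes to first order on the two boundary rays. By homogeneity,
$$|z|\asymp u+v,\qquad h(z)\asymp\min(uv^{p-1},vu^{p-1}),\qquad \sigma(z)\asymp h(z)|z|^\beta, \tag{2}$$
with constants locally uniform in $\rho$. In particular,
$$c(u\wedge v)^p\le h\le C\sigma^{p/2},\qquad \sum_i h(z_i)\le Ch\Big(\sum_i z_i\Big). \tag{3}$$
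For $z,z'\in\mathbb K$ we have $|\arg(z^{p-1}z')|\le\pi/2$. Therefore
$$\nabla h(z)\cdot z'\ge0,\qquad \nabla h(z)\cdot z=ph(z),\qquad|\nabla h(z)|=p|z|^{p-1}. \tag{4}$$
In particular, $h$ is nondecreasing in $u$ and in $v$.

### Brownian embedding

Let $\phi\ge0$ be bounded. Assume that $\phi\le C\chi$ or that $Z_0=z$ is summable. Then $M_s=\langle Z_s,P_{t-s}\phi\rangle$, $s\le t$, is a planar Brownian motion run with the clock
$$\gamma\int_0^s\langle\sigma(Z_r),(P_{t-r}\phi)^2\rangle\,dr .$$
Since $M$ stays in $\mathbb K$, this clock never exceeds the time $\tau_\partial$ at which the Brownian motion hits $\partial\mathbb K$. By Spitzer [S], $E\tau_\partial^{q/2}<\infty$ for $0<q<p$.

Apply Itô's formula to $h(M+\epsilon)$, use (1), and let $\epsilon\downarrow0$. This shows that $h(M_s)$ is a martingale. So, for every finite $\gamma$,
$$E_z\,h(\langle Z_t,\phi\rangle)=h(\langle z,P_t\phi\rangle). \tag{5}$$
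If $z$ is mixed and $h(\mathsf Z_t)$ is uniformly integrable, then $Eh(\mathsf Z_\infty)=h(\mathsf z)>0$, and coexistence is possible.

## 3. Coexistence below $\rho_d$

**Proposition 3.** If $\kappa>1$, coexistence is possible for every finite $\gamma$.

*Proof.* Start from a mixed state $z$ and put $X=U+V$. By (2),
$$(1+X_s)^{p-2}u_s(x)v_s(x)\le Ch(Z_s(x)).$$
Itô's formula and (5) give
$$
E(1+X_t)^p-(1+X_0)^p\le C\gamma\int_0^t\sum_xh(P_sz(x))\,ds\le C\gamma X_0^p\int_0^\infty(1+s)^{-\kappa}ds<\infty .
$$
By Doob's inequality, $\sup_tX_t^p$ is integrable. Hence $h(\mathsf Z_t)$ is uniformly integrable. ∎

## 4. Duality and monotonicity

Let $f(z)=(1+u+v)^\beta$. This function is positive and strictly superharmonic. Let $F(z)$ be the expectation of $f$ at the point where Brownian motion from $z$ hits $\partial\mathbb K$. Then $F$ is continuous on $\mathbb K$ and harmonic inside. Also $0\le F\le f$, with $F=f$ exactly on $\partial\mathbb K$.

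For summable $z$, define
$$\Xi_\gamma(z)=E_z(f-F)(\mathsf Z_\infty)=\lim_{t\to\infty}E_zf(\mathsf Z_t)-F(\mathsf z). \tag{6}$$
The limit is decreasing. Here and below, uniform integrability follows from $\beta<1$ and bounded first moments. Coexistence has positive probability from $z$ if and only if $\Xi_\gamma(z)>0$.

Let $W$, with coordinates $(\tilde u,\tilde v)$, be the system with parameters $(\rho,\gamma)$ started from the constant $W_0\equiv1\in\mathbb K$. For $z=(u,v)$, put
$$\zeta(z,W)=\langle u,W\rangle+\langle v,\overline W\rangle\in\mathbb K,\qquad \psi(\zeta)=(1+\zeta)^\beta .$$
The pairing $\zeta$ is symmetric in $(u,v)$ and $(\tilde u,\tilde v)$. On $\mathbb K$, the derivatives $\psi'$ and $\psi''$ are bounded, and
$$\operatorname{Re}\psi''(\zeta)=-\beta(1-\beta)\operatorname{Re}(1+\zeta)^{-p}<0. \tag{7}$$
A direct calculation gives
$$W^2+\overline W^2+2\rho|W|^2=4(1-\rho^2)\tilde u\tilde v,\qquad |W|^2\ge2(1-\rho)\tilde u\tilde v. \tag{8}$$

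**Lemma 4.** For summable $z$,
$$E_zf(\mathsf Z_t)=E\operatorname{Re}\psi(\zeta(z,W_t)). \tag{9}$$
Let $(u',v')$ start from the same $(u_0,v_0)$, with parameters satisfying
$$\rho\le\rho'\le1,\qquad(1+\rho')\gamma'\ge(1+\rho)\gamma. \tag{10}$$
Then $E(1+U'_t+V'_t)^\beta\le E(1+U_t+V_t)^\beta$.

*Proof.* Take $(u',v')$ independent of $W$. Write $\zeta=\zeta((u'_s,v'_s),W_t)$ and $\Psi(s,t)=E\operatorname{Re}\psi(\zeta)$.

Apply Itô's formula in each variable. The total masses of $(u',v')$ and the coordinates of $W$ have all moments, locally uniformly in time, by (1). Thus the resulting sums converge in $L^1$, and $\Psi$ is $C^1$. The migration terms in $\partial_s\Psi$ and $\partial_t\Psi$ agree because $\Delta$ is symmetric. What remains is
$$
(\partial_s-\partial_t)\Psi=\tfrac12E\Big[\operatorname{Re}\psi''(\zeta)\,\Big\langle u'_sv'_s,\ \gamma'\big(W_t^2+\overline W_t^2+2\rho'|W_t|^2\big)-4\gamma(1-\rho^2)\tilde u_t\tilde v_t\Big\rangle\Big].
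$$
By (8), the second entry of the inner product is at least
$$4(1-\rho)\big[(1+\rho')\gamma'-(1+\rho)\gamma\big]\tilde u_t\tilde v_t\ge0,$$
and it vanishes if the parameters agree. By (7), $\Psi(t,0)\le\Psi(0,t)$, with equality if the parameters agree. This proves both statements. ∎

**Proposition 5.** If coexistence is impossible at $(\rho,\gamma)$, then it is impossible at every $(\rho',\gamma')$ satisfying (10).

*Proof.* Regard $f$ and $F$, defined using $\rho$, as functions on the quadrant. By Lemma 4 and (6), we have $Ef(U'_\infty,V'_\infty)\le F(U'_0,V'_0)$ from every summable state. Apply this at time $t$ by the Markov property, and let $t\to\infty$. We get
$$Ef(U'_\infty,V'_\infty)\le EF(U'_\infty,V'_\infty).$$
Hence $U'_\infty V'_\infty=0$ almost surely. ∎

**Lemma 6.** Fix $\rho$ and a set $\Gamma\subset(0,\infty)$ of rates. Suppose that for every $r>0$,
$$\inf_{\gamma\in\Gamma,\ t\ge0}E\big[1\wedge h(P_rW_t(0))\big]=0 .$$
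Then $\inf_{\gamma\in\Gamma}\Xi_\gamma(z)=0$ for every summable $z$.

*Proof.* Choose rates $\gamma_n\in\Gamma$ and times $t_n$ such that $A_n=P_nW_{t_n}$ satisfies $h(A_n(0))\to0$ in probability. Put $A_n'=W_{t_n+n}$.

For each $x$, the points $A_n(x)$ and $A'_n(x)$ are successive positions of a Brownian motion started at $1$ and stopped at $\partial\mathbb K$. By (3), the distance from $A_n(x)$ to $\partial\mathbb K$ tends to $0$ in probability. Therefore $A'_n(x)-A_n(x)\to0$ in probability, and $A_n(0)$ converges in law to the exit point $w'$. Also,
$$E|A_n(x)-A_n(0)|\le C\|k_n(\cdot-x)-k_n\|_1\to0 .$$
Since $z$ is summable, $\zeta(z,A_n')$ converges in law to $\zeta(\mathsf z,w'):=U_0w'+V_0\overline{w'}$.

By (8) and symmetry, $\operatorname{Re}\psi(\zeta(\cdot,\cdot))$ is harmonic in either argument when the other lies in $\partial\mathbb K$. Let $z'$ be an independent exit point from $\mathsf z$. Then
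$$E\operatorname{Re}\psi(\zeta(\mathsf z,w'))=E\operatorname{Re}\psi(\zeta(z',w'))=E\operatorname{Re}\psi(\zeta(z',1))=F(\mathsf z).$$
Now (6) and (9) give
$$\Xi_{\gamma_n}(z)\le E\operatorname{Re}\psi(\zeta(z,A_n'))-F(\mathsf z)\to0 . \qquad∎$$

**Proposition 7.** Fix $(\rho,\gamma)$.

(i) If $h(W_{t_n}(0))\to0$ in probability along some $t_n\to\infty$, then coexistence is impossible.

(ii) If $h(W_t(0))$ does not tend to $0$ in probability, then $\Xi_\gamma(z)>0$ for every mixed $z$.

*Proof.* (i) By (5),
$$h(P_rW_{t_n-r}(0))=E[h(W_{t_n}(0))\mid\mathcal F_{t_n-r}].$$
The corresponding conditional second moments are tight, by (1). So the left side tends to $0$ in probability, and Lemma 6 applies with $\Gamma=\{\gamma\}$.

(ii) The laws of $W_t$ are tight in the product topology. Some limit point $W_\infty$ has $W_\infty(0)$ in the interior of $\mathbb K$ with positive probability. By translation invariance the same holds at every site. By (6) and (9),
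$$\Xi_\gamma(z)=E\operatorname{Re}\psi(\zeta(z,W_\infty))-F(\mathsf z).$$
By (7) and (8), the function inside the expectation is superharmonic in $z(x)$, and strictly so when $W_\infty(x)$ is interior. Suppose $z(x)$ is interior. Then $\Xi_\gamma(z)$ strictly exceeds its average over a small circle in that coordinate. Since $\Xi_\gamma\geq0$, it follows that $\Xi_\gamma(z)>0$.

From any mixed state, $Z_1(0)$ is interior with positive probability, by (5). Thus $\Xi_\gamma(z)=E_z\Xi_\gamma(Z_1)>0$. ∎

Define $\gamma_c(\rho)$ as the infimum of the rates at which coexistence is impossible, with $\inf\emptyset=\infty$. Propositions 5 and 7 give Theorem 1(a) and the monotonicity in (c). Taking $\rho'=1$ and $u'=v'$ in Proposition 5 gives
$$(1+\rho)\gamma_c(\rho)\ge2\gamma_*>0. \tag{11}$$

For (d), replace $W_0\equiv1$ by any interior constant $\theta$, and replace $f$ by $\operatorname{Re}\psi(u\theta+v\bar\theta)$. This function is again positive, strictly superharmonic and $O(1+|z|^\beta)$. The proofs of (6), (9), Lemma 6 and Proposition 7 are unchanged. By (2) and tightness, $h(W_t(0))\to0$ in probability if and only if $\tilde u_t(0)\tilde v_t(0)\to0$ in probability. This proves (d).

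## 5. Non-coexistence above $\rho_d$

**Lemma 8.** Let $1<q<1+2/d$ and $T>0$. Suppose a measurable function $g$ on the state space satisfies
$$0\le g(z)\le C\langle u+v,\chi\rangle,\qquad E_z\,g(Z_T)^q\ge2g(z)^q\quad\text{for all }z .$$
Then $g(W_{t_n})\to0$ in probability along some $t_n\to\infty$.

*Proof.* Let $R$ be a large integer and $\mathcal B=\{|x|\le\sqrt R\}$. Put $S_n=\chi*(\tilde u_{nT}+\tilde v_{nT})$. For $n\le R$, define
$$A_n=\sum_{x\in\mathcal B}g(W_{nT}(x+\cdot))^q,\qquad H_n=\sum_{x\in\mathcal B}S_n(x),\qquad N_n=P_{(2R-n)T}S_n(0).$$
Then $N$ is a nonnegative martingale, $A_n\le CH_n^q$, and $H_n\le CR^{d/2}N_n$. For $L>N_0$, let $\tau=R\wedge\min\{n:N_n>L\}$. Then $P(\tau<R)\le C/L$.

By (1) and Minkowski's inequality, $E[A_{n+1}^m\mid\mathcal F_{nT}]\le C_mH_n^{qm}$ for every $m\geq1$. Consequently
$$EA_\tau^m\le\sum_{n<R}E[A_{n+1}^m;\,n<\tau]\le C_mR\,(LR^{d/2})^{qm}.$$
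On the other hand, $E[A_{n+1}-A_n\mid\mathcal F_{nT}]\ge A_n$, so $E\sum_{n<\tau}A_n\le EA_\tau$. By translation invariance,
$$\frac1R\sum_{n<R}E[1\wedge g(W_{nT})^q]\le \frac CL+C_mL^qR^{1/m+d(q-1)/2-1}.$$
Choose $m$ so that the exponent is negative. Let $R\to\infty$ and then $L\to\infty$. ∎

**Proposition 9.** If $\gamma(1+\rho)(1+2/d-p)>4$, coexistence is impossible.

*Proof.* Choose $q\in(p,1+2/d)$ such that
$$\lambda:=q\big[\tfrac14\gamma(1+\rho)(q-p)-1\big]>0,$$
and put $H=h^{q/p}$. At an interior point $z=re^{i\theta}$,
$$\nabla^2H=\frac{q(q-p)H}{r^2\cos^2p\theta},\qquad \sigma=r^2\big(\sin^2\tfrac\alpha2-\sin^2\theta\big)\ge\frac{1+\rho}2\,r^2\cos^2p\theta .$$
The inequality holds because $\sin\theta/\sin p\theta$ increases on $(0,\alpha/2]$ to $\sin(\alpha/2)$, and $\sin^2(\alpha/2)=(1+\rho)/2$.

By (4), migration contributes at least $-qH$ to the drift of $H(Z_t(0))$. The total drift is therefore at least $\lambda H$. To justify this at the boundary, apply Itô's formula to $H(\cdot+\epsilon)$ and use Fatou's lemma on the nonnegative second-order term. We obtain
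$$E_zH(Z_T(0))\ge e^{\lambda T}H(z(0)).$$
Apply Lemma 8 with $g(z)=h(z(0))^{1/p}$ and $e^{\lambda T}=2$, and then Proposition 7(i). ∎

## 6. The limit $\rho\uparrow1$

Fix $\gamma>\gamma_*$ and $q\in(1,1+2/d)$. The next lemma uses the Green function argument of Carmona and Hu [CH] and a restart argument as in [J].

**Lemma 10.** For the PAM started from $\delta_0$, $Ew_{n^2}(0)^q$ grows faster than every power of $n$.

*Proof.* Put $X=\langle w,1\rangle$, $\nu=w/X$, $I=\langle\nu,\nu\rangle$ and $J=\langle\nu,G*\nu\rangle\in[0,G(0)]$. By Itô's formula and $\Delta G=-\delta_0$, the drift of $J$ is
$$(\gamma G(0)-2)I+3\gamma JI-4\gamma\langle G*\nu,\nu^2\rangle .$$
We have $\gamma G(0)>2$, and $G$ vanishes at infinity. So there is $c_0>0$ such that this drift is at least $c_0I$ whenever $\max\nu\le c_0$.

Since $X_t\to0$, the time $\tau_0$ at which $X$ hits a level $K>1$ is finite with probability $1/K$. On that event, let $\tau$ be the first time from $\tau_0$ on at which $\max\nu\ge c_0$. Then
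$$E\Big[\int_{\tau_0}^\tau I\,dt\,\Big|\,\mathcal F_{\tau_0}\Big]\le G(0)/c_0 .$$
Now $\log X=N-\frac12[N]$ for a martingale $N$ with $[N]=\gamma\int I\,dt$. Since $X_t\to0$, we have $\int_0^\infty I\,dt=\infty$. Hence $\tau<\infty$ and $E[\log X_\tau\mid\mathcal F_{\tau_0}]\ge\log K-C$. Jensen's inequality gives
$$E\big[\max_xw_\tau(x)^q;\,\tau_0<\infty\big]\ge cK^{q-1}.$$
Choose $K$, and then $\ell$, such that
$$E\big[\max_{|x|\le\ell}w_\tau(x)^q;\,\tau\le\ell\big]\ge2 .$$

The PAM is linear and preserves positivity. For a lower bound we may therefore keep only the mass at the maximizing site and restart. After $n$ repetitions we have a stopping time $\tau_n$, a site $x_n$ and an event $\mathcal E_n\in\mathcal F_{\tau_n}$. On this event $\tau_n\le n\ell$ and $|x_n|\le n\ell$, and
$$E[w_{\tau_n}(x_n)^q;\,\mathcal E_n]\ge2^n .$$
For large $n$, on $\mathcal E_n$,
$$E[w_{n^2}(0)\mid\mathcal F_{\tau_n}]\ge k_{n^2-\tau_n}(x_n)\,w_{\tau_n}(x_n)\ge cn^{-d}w_{\tau_n}(x_n).$$
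Jensen's inequality gives $Ew_{n^2}(0)^q\ge c\,2^nn^{-dq}$. ∎

**Proposition 11.** For $\rho$ close enough to $1$, coexistence is impossible at rate $\gamma$.

*Proof.* Use the norm $\|\varphi\|^2=\sum_x\chi(x)^2\varphi(x)^2$, for which $\Delta$ is bounded. For random $\varphi$, write $\|\varphi\|_{L^q}=(E\|\varphi\|^q)^{1/q}$. The operator norm of $P_T$ is at most
$$\Lambda=\sum_xk_T(x)(1+|x|)^{d+1}\geq1,$$
which grows polynomially in $T$. By Lemma 10, we can fix $T$ such that the PAM from $\delta_0$ satisfies $Ew_T(0)^q\ge(\Lambda+2)^q$.

Put $S=u+v$, $Y=u-v$ and $\epsilon=\sqrt{1-\rho}$. The noise coefficient of $Y$ is at most $\sqrt\gamma\,\epsilon S$. That of $S$ is
$$\sqrt{\gamma(1+\rho)(S^2-Y^2)/2},$$
which differs from $\sqrt\gamma S$ by at most $\sqrt\gamma(|Y|+\epsilon S)$.

Let $w$ now be the PAM started from $S_0$ and driven by the noise of $S$. Second moments and Gronwall's inequality give a constant $A=A(T,\gamma,d)$ such that
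$$\|S_T-w_T\|_{L^q}\le A(\|Y_0\|+\epsilon\|S_0\|),\qquad\|Y_T\|_{L^q}\le\Lambda\|Y_0\|+A\epsilon\|S_0\|.$$

By linearity, $w_T(x)\ge S_0(x)\xi_x$, where $E\xi_x^q\ge(\Lambda+2)^q$. Apply Jensen's inequality with the probability weights $\chi(x)^2S_0(x)^2/\|S_0\|^2$, using $q<2$. This gives $\|w_T\|_{L^q}\ge(\Lambda+2)\|S_0\|$.

Set $g=(\|S\|-A\|Y\|)_+$. If $(A+A^2)\epsilon\le1$, the triangle inequality yields
$$(Eg(Z_T)^q)^{1/q}\ge(\Lambda+1)(\|S_0\|-A\|Y_0\|).$$
By Lemma 8, $g(W_{t_n})\to0$ in probability along some $t_n\to\infty$.

To pass from $g$ to $h$, fix $a>0$ and consider states with $u(0)\wedge v(0)\ge a$ and $\|S\|\le1/a$. We claim that there are $\eta,c>0$ such that $P_z(g(Z_\eta)\ge1)\ge c$ for all these states.

Choose $K$ so large that adding $(K,K)$ at the origin makes $g\ge2$ for all of them. During $[0,\eta]$, add the drift $(K,K)/\eta$ at the origin, and switch it off if $u(0)\wedge v(0)$ reaches $a/2$. The original drift and the noise contribute $O(\sqrt\eta)$ in $L^2$, uniformly over the time interval and over these states. So for small $\eta$, the modified system has $g(Z_\eta)\ge1$ with probability at least $1/2$. The added drift corresponds to a bounded Girsanov integrand, so the density has a uniformly bounded second moment. The Cauchy–Schwarz inequality proves the claim.

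Apply the claim at time $t_n-\eta$. Since $E\|\tilde u_t+\tilde v_t\|\le C$, we get
$$\limsup_nP\big((\tilde u\wedge\tilde v)_{t_n-\eta}(0)\ge a\big)\le Ca .$$
As $a$ is arbitrary, a diagonal choice of times verifies the hypothesis of Proposition 7(i). ∎

Together with (11), this proves $\gamma_c(\rho)\to\gamma_*$ as $\rho\uparrow1$.

## 7. The critical correlation

**Proposition 12.** For every finite $\gamma$ there is $\iota_0>0$ such that coexistence is possible whenever $1-\iota_0\le\kappa\le1$.

This gives $\gamma_c(\rho_d)=\infty$ and $\gamma_c(\rho)\to\infty$ as $\rho\downarrow\rho_d$. With Propositions 3 and 9, it completes the proof of Theorem 1.

At $\kappa=1$ the integral in Proposition 3 diverges logarithmically. However, that estimate is sharp only when a single site carries a fixed fraction of the mass. We show that this becomes unlikely at large scales.

Throughout this section, $\iota:=1-\kappa\in[0,\frac12]$. Unless indicated, constants depend only on $d$ and $\gamma$.

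### 7.1 Two kernel estimates

**Lemma 13.**

(a) For all $r\geq0$ and all $x,y$, we have $k_r(x)k_r(y)\le C(1+r)^{-d/2}k_{2r}(x+y)$.

(b) If $R$ is large, $0\le r\le R^{1/2}$ and $|x-y|\le R^{1/4}$, then $P_{R-r}\chi(x)\ge cP_R\chi(y)$.

*Proof.* (a) We must bound the atoms of the midpoint of a bridge of duration $2r$. The coordinates are independent, so consider one of them. Its numbers $n_\pm$ of up and down jumps are independent Poisson variables with mean $\lambda=r/d$. Given these, the midpoint is a translate of a binomial variable with parameters $n=n_++n_-$ and $1/2$. Its atoms are at most $C(n+1)^{-1/2}$.

The map $(n_+,n_-)\mapsto(n_++1,n_-+1)$ preserves the endpoint and multiplies probabilities by at least $\lambda^2/(n+1)^2$. Thus $E[(n+1)^{-2}\mid n_+-n_-]\le\lambda^{-2}$. By Jensen's inequality, the atoms of the midpoint of the bridge are at most $C\lambda^{-1/2}$. They are also at most $1$.

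(b) Write $P_R\chi(y)=\sum_{x'}k_R(x')\chi(y+x')$. The ratio $\chi(y+x')/\chi(y)$ lies between $(1+|x'|)^{-d-1}$ and $(1+|x'|)^{d+1}$. So for large $R$, the terms with $|x'|>R^{3/5}$ contribute at most half of the sum, uniformly in $y$. For the remaining terms, $k_{R-r}(x'+y-x)\ge ck_R(x')$. This follows from the local limit theorem
$$k_t(x)\asymp t^{-d/2}e^{-d|x|^2/(2t)},\qquad |x|\le3t^{3/5},\ t\text{ large},$$
for which see [LL, §2.5]. ∎

### 7.2 A change of measure

Fix a mixed state $z$, a horizon $t$, and $\phi\in\{1,\chi\}$. For $s\le t$, put
$$\phi_s=P_{t-s}\phi,\qquad m_s(y)=\phi_s(y)Z_s(y),\qquad M_s=\sum_ym_s(y),\qquad M_s^*=\sup_{r\le s}|M_r|.$$
Let $Q$ be the probability measure with density $h(M_t)/h(M_0)$, and write $Q[\cdot]$ for its expectation. After any stopping time, the conditional law under $Q$ has the same form, with the current state and the remaining horizon.

Under $Q$, the process $M$ stays in the interior of $\mathbb K$. By Girsanov's theorem and (4),
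$$\log\frac{|M_s|}{|M_0|}=N_s+pT_s,\qquad T_s=\gamma\int_0^s\sum_y\frac{\sigma(m_r(y))}{|M_r|^2}\,dr, \tag{12}$$
where $N$ is a $Q$-martingale with $[N]=T$.

For $\phi=\chi$, define
$$D=\min_{0\le s\le t}\frac{|M_t|}{(1+t-s)^{d/2}|M_s|}\le1,\qquad \varepsilon(t)=\sup_{z\text{ mixed}}Q[D^\beta].$$
By the Markov property, $\varepsilon$ is nonincreasing. Put
$$\Sigma(t)=1+\int_0^t(1+r)^{-\kappa}\varepsilon(r)\,dr .$$

We record two consequences of Lemma 13(a). Let $r\le s\wedge(t-s)$. Writing $\phi_s=P_r\phi_{s+r}$, we obtain
$$\phi_s(y)\,P_r\chi(x-y)\le C(1+r)^{-d/2}(\chi*\phi_{s-r})(x)\le C(1+r)^{-d/2}\phi_{s-r}(x). \tag{13}$$

Write $\hat z=\chi*z$ and take $r=s\wedge(t-s)$. Summing (13) against $P_{s-r}u_0(x)$ gives
$$\phi_s(y)P_s\hat u_0(y)\le C(1+r)^{-d/2}\langle u_0,\phi_0\rangle .$$
The sum of the left side over $y$ is at most $C\langle u_0,\phi_0\rangle$. The same bounds hold for $v_0$. Apply them to each of the two terms of the minimum in (2). This gives
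$$\sum_yh\big(\phi_s(y)P_s\hat z(y)\big)\le C(1+r)^{-\kappa}h(M_0). \tag{14}$$

**Lemma 14.** For both choices of $\phi$,
$$Q[\log(M_t^*/|M_0|)]\le C\Sigma(t). \tag{15}$$
Moreover, there is $c_1>0$ such that
$$\varepsilon(t)\le3(1+t)^{-c_1/\Sigma(t)}. \tag{16}$$

*Proof.* Let $Y=(|M|/M^*)^\beta\le1$. By (12),
$$dY=\beta Y\,dN+(\beta p+\beta^2/2)Y\,dT-\beta\,d\log M^* .$$
The left side of (15) is therefore at most $C+C\int_0^tQ[Y_s\dot T_s]\,ds$. Using $h(M)\le|M|^p$, $\sigma(Z)\le\sigma(\hat Z)$ and (2), we get
$$Q[Y_s\dot T_s]\le\frac C{h(M_0)}\sum_yE\Big[h\big(\phi_s(y)\hat Z_s(y)\big)\Big(\frac{\phi_s(y)|\hat Z_s(y)|}{M_s^*}\Big)^\beta\Big].$$
Let $r=s\wedge(t-s)$. By (13),
$$\frac{\phi_s(y)|\hat Z_s(y)|}{M_s^*}\le C\min_{0\le r'\le r}\frac{|\hat Z_s(y)|}{(1+r')^{d/2}\,|P_{r'}\hat Z_{s-r'}(y)|}.$$
This minimum is the variable $D$ for the system restarted at time $s-r$, centred at $y$, with horizon $r$. Condition on $\mathcal F_{s-r}$, and then use (5) and (14). This gives
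$$Q[Y_s\dot T_s]\le C\varepsilon(r)(1+r)^{-\kappa},$$
and (15) follows by integrating over $s$.

By (15), $\log|M|$ rises by $2C\Sigma(t)$ with probability at most $1/2$. Restarting at successive hitting times gives
$$Q(M_t^*\ge e^x|M_0|)\le2e^{-cx/\Sigma(t)} .$$
Take $e^x=(1+t)^{d/4}$. Outside this event, $D\le(1+t)^{-d/4}$. Since $\Sigma\ge1$, we obtain (16). ∎

### 7.3 The function $\varepsilon$ becomes small

**Lemma 15.** For every $\eta>0$ there is $j$ such that $\varepsilon(e^j)\le\eta$ whenever $\iota\le1/j$.

*Proof.* Fix an integer $L\ge2$. Let $j$ be a large integer, depending on $L$. Put $n=Lj$ and assume $\iota\le1/n$. Take $\phi=\chi$ and $t=e^{n+1}$, and set
$$s_i=t-e^i,\qquad\xi_i=T_{s_{i-1}}-T_{s_i}.$$

**Step 1: the clock at one scale.** We show that there is $C_1>0$ such that, for $j<i\le n$ and all $\lambda>0$,
$$Q[1-e^{-\lambda\xi_i}\mid\mathcal F_{s_{i+1}}]\le\frac\lambda{36}+\frac{C_1}i. \tag{17}$$
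By the Markov property we may assume $t=e^{i+1}$, so that $s_{i+1}=0$. Put
$$\pi_s(y)=\frac{h(m_s(y))}{h(M_s)},\qquad\Pi_s=\sum_y\pi_s(y).$$
Then $\Pi_s\le C$ by (3). By (5), (14) and $\iota i\le1$,
$$Q\Big[\int_{s_i}^{s_{i-2}}\Pi_s\,ds\Big]\le C. \tag{18}$$
Let $0<2b\le a\le1$. Define
$$\tau=\inf\{s\ge s_i:\max_y\pi_s(y)\ge b\},\qquad\tau'=\tau\wedge s_{i-1}.$$

Suppose that $\tau\le s_{i-1}$ and $\pi_\tau(y)\ge b$. For $1\le r\le e^{(i-1)/2}$, use (5), the monotonicity of $h$, and Lemma 13(b) to get
$$Q[\Pi_{\tau+r}\mid\mathcal F_\tau]\ge b\sum_{x:\,|x-y|\le\sqrt r}\Big(\frac{\phi_{\tau+r}(x)k_r(x-y)}{\phi_\tau(y)}\Big)^p\ge cb\,r^{-\kappa}\ge\frac{cb}r .$$
Integrate over $r$ and compare with (18). This gives
$$Q(\tau\le s_{i-1})\le\frac C{bi}. \tag{19}$$

We next bound $Q[T_{\tau'}-T_{s_i}]$ by splitting the sites in (12). If $|m(y)|\le a|M|$, then (2) gives $\sigma(m(y))/|M|^2\le Ca^\beta\pi(y)$. By (18), these sites contribute at most $Ca^\beta$.

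Now suppose $|m(y)|>a|M|$ at a time in $[s_i,\tau)$. The noise at $y$ moves $m(y)$ and $M$ by the same increment. Keeping only this noise and using (4),
$$\frac{d[\pi(y)]_s}{ds}\ge\gamma\sigma(m(y))\frac{|\nabla h(m(y))-\pi(y)\nabla h(M)|^2}{h(M)^2}\ge\frac{a^2}4\cdot\frac{\gamma\sigma(m(y))}{|M|^2}. \tag{20}$$
The last step uses $a^{p-1}-b\ge a/2$ and $h(M)\le|M|^p$.

Under $P$, the drift of $m(y)$ is an element of $\mathbb K$ minus $(1+\Delta\phi_s/\phi_s)(y)\,m(y)$. The ratio $\Delta\phi_s/\phi_s$ is bounded. Since $h$ is harmonic, (4) shows that $h(m(y))$ has drift at least $-Ch(m(y))$. Hence $\pi(y)$ has $Q$-drift at least $-C\pi(y)$.

Apply Itô's formula to $\pi(y)^2$ on $[s_i,\tau']$. Unless this interval is trivial, $\pi(y)\le b$ on it. Therefore
$$\sum_yQ\big[[\pi(y)]_{\tau'}-[\pi(y)]_{s_i}\big]\le b\,Q[\Pi_{\tau'}]+Cb\,Q\Big[\int_{s_i}^{\tau'}\Pi_s\,ds\Big]\le Cb .$$
With (20), we conclude that
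$$Q[T_{\tau'}-T_{s_i}]\le Ca^\beta+Cb/a^2 .$$
Choose $a$, and then $b$, so that this is at most $1/36$. Now (17) follows from (19) and the inequality
$$1-e^{-\lambda\xi_i}\le\mathbf 1_{\{\tau\le s_{i-1}\}}+\lambda(T_{\tau'}-T_{s_i}).$$

**Step 2: slow growth over many scales has positive probability.** Take $\lambda=36C_1/j$. The right side of (17) is then at most $\theta:=2C_1/j$, and $\theta\le1/4$ for large $j$. Put
$$y_i=Q[e^{-\lambda(\xi_i+\dots+\xi_n)}],\qquad y_{n+1}=y_{n+2}=1 .$$
The variables $\xi_{i+2},\dots,\xi_n$ are $\mathcal F_{s_{i+1}}$-measurable. So (17) gives $y_i\ge y_{i+1}-\theta y_{i+2}$. By downward induction, $y_i\ge(1-2\theta)y_{i+1}$.

Thus $\xi=T_{s_j}-T_{s_n}$ satisfies $Q[e^{-\lambda\xi}]\ge e^{-4\theta n}=e^{-8C_1L}$. It follows that
$$Q(\xi\le n/4)\ge e^{-8C_1L}-e^{-9C_1L}=:2\delta>0 .$$
By the exponential martingale inequality,
$$Q(N_{s_j}-N_{s_n}>n/2,\ \xi\le n/4)\le e^{-n/2}.$$
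In view of (12) and $p<2$, the event $\mathcal E=\{|M_{s_j}|\le e^n|M_{s_n}|\}$ has $Q(\mathcal E)\ge\delta$ for large $j$. Note that $\delta$ does not depend on $j$.

**Step 3: contraction.** The Markov property gives $Q[D^\beta\mid\mathcal F_{s_j}]\le\varepsilon(e^j)$. On $\mathcal E$ we also have, since $d\ge3$,
$$D\le\frac{|M_t|}{e^{dn/2}|M_{s_n}|}\le e^{-n/2}\frac{|M_t|}{|M_{s_j}|}.$$
Apply (15) from time $s_j$, using the trivial bound $\Sigma(e^j)\le Cj$. By Markov's inequality, on $\mathcal E$,
$$Q[D^\beta\mid\mathcal F_{s_j}]\le e^{-\beta n/4}+Cj/n\le C_2/L,$$
where $C_2$ does not depend on $L$. Combine the two bounds and take the supremum over $z$:
$$\big(\varepsilon(e^{Lj+1})-C_2/L\big)_+\le(1-\delta)\big(\varepsilon(e^j)-C_2/L\big)_+ .$$
Choose $L$ with $C_2/L\le\eta/2$. Iterate $j\mapsto Lj+1$ until the accumulated power of $1-\delta$ is at most $\eta/2$. All these steps are valid if $\iota$ is at most the reciprocal of the final value of $j$. ∎

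### 7.4 Proof of Proposition 12

Choose $\eta\le c_1/4$ so small that $12c_1^{-1}e^{-c_1/(4\eta)}<1$. Put
$$\widetilde\Sigma(\ell)=\Sigma(e^\ell-1)=1+\int_0^\ell e^{\iota l}\varepsilon(e^l-1)\,dl .$$
By Lemma 15 and the monotonicity of $\varepsilon$, there is $\ell_0\geq2$ such that $\widetilde\Sigma(\ell_0)\le\eta\ell_0$ whenever $\iota\le\iota_0:=1/\ell_0$.

As long as $\widetilde\Sigma\le2\eta\ell_0$, inequality (16) bounds its further increase by
$$3\int_{\ell_0}^\infty e^{-c_1l/(4\eta\ell_0)}\,dl=12c_1^{-1}e^{-c_1/(4\eta)}\,\eta\ell_0<\eta\ell_0 .$$
So $\widetilde\Sigma$ never reaches $2\eta\ell_0$, and $\Sigma(\infty)<\infty$. Now (15) with $\phi=1$ gives
$$\sup_tE\big[h(\mathsf Z_t)\log^+|\mathsf Z_t|\big]<\infty .$$
Since $h(z)\le|z|^p$, the martingale $h(\mathsf Z_t)$ is uniformly integrable. ∎

## 8. Infinite rate: proof of Theorem 2

Suppose $u_0(x)v_0(x)=0$ for all $x$. By [DM1], as stated in [DM2, Theorem 1.1], the finite rate systems converge in law as $\gamma\to\infty$, in the Meyer–Zheng topology. The limit is a càdlàg process $Z^\infty$, the infinite rate model. Along a subsequence, the finite-dimensional distributions converge at times in a set of full Lebesgue measure [MZ, Theorem 5].

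Let $z$ be summable. Then the total masses also converge in law at those times, because $E(u_t+v_t)=P_t(u_0+v_0)$ controls the spatial tails uniformly in $\gamma$.

The processes $e^{-(e^\delta-1)t}\langle u_t,e^{-\delta|\cdot|}\rangle$ are nonnegative supermartingales at finite rate, and hence also in the limit. They increase to $U^\infty_t$ as $\delta\downarrow0$. An increasing limit of càdlàg supermartingales is càdlàg [DeM, VI.18]. So $U^\infty$ is a càdlàg nonnegative supermartingale and converges almost surely. The same holds for $V^\infty$.

By Lemma 4, $E_zf(\mathsf Z_t)$ decreases in $\gamma$ as well as in $t$. We can therefore interchange the two limits in (6):
$$E_z(f-F)(\mathsf Z^\infty_\infty)=\inf_{\gamma<\infty}\Xi_\gamma(z). \tag{21}$$
In the rest of this section, constants do not depend on $\gamma$.

### Coexistence for $\kappa>1$

Choose $q\in(1+2/d,p)$, and put $\xi_{n,y}=\gamma\int_n^{n+1}\sigma(W_s(y))\,ds$. We have $k_r(0)\ge e^{-1}$ for $r\le1$. So $\xi_{n,y}$ is at most $e^2$ times the total clock of the martingale $P_{n+1-s}W_s(y)$. By Spitzer's bound, $E\xi_{n,y}^{q/2}\le C$.

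Let $\phi$ be a finitely supported probability vector and let $t$ be an integer. The total clock of $\langle W_s,P_{t-s}\phi\rangle$ is at most
$$e^2\sum_{n<t}\sum_yP_{t-n}\phi(y)^2\,\xi_{n,y}.$$
The Burkholder–Davis–Gundy inequality and subadditivity of $x^{q/2}$ give
$$E|\langle W_t,\phi\rangle-1|^q\le C\sum_{n\ge1}\sum_yP_n\phi(y)^q\le C\sum_{n\ge1}\min(\|\phi\|_\infty,n^{-d/2})^{q-1}.$$
The right side tends to $0$ as $\|\phi\|_\infty\to0$.

Let $u_0$ and $v_0$ be the uniform probability vectors on two large disjoint finite sets. Then $\zeta(z,W_t)$ is close to $2$ in $L^1$, uniformly in $\gamma$ and in integer $t$. Since $\psi$ is Lipschitz, (6) and (9) show that $\Xi_\gamma(z)$ is uniformly close to the value of $f-F$ at $(u,v)=(1,1)$. This value is positive. By (21), coexistence is possible.

### Non-coexistence for $\kappa\le1$

We verify the hypothesis of Lemma 6 with $\Gamma=(0,\infty)$. Fix $r>0$, and take $L$ and $R\ge2r$ large. Put $\mathcal B=\{|x|\le\sqrt R\}$ and
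$$\tau=R\wedge\inf\{t:P_{2R-t}(\tilde u_t+\tilde v_t)(0)\ge L\}.$$
Then $P(\tau<R)\le C/L$. The martingale $P_{2R-t}W_t(0)$ is bounded by $L$ up to time $\tau$, so
$$\gamma\,E\int_0^\tau\sum_{x\in\mathcal B}\sigma(W_t(x))\,dt\le CL^2R^d .$$
By (3) and Jensen's inequality,
$$E\int_0^\tau\sum_{x\in\mathcal B}h(W_t(x))\,dt\to0\qquad\text{as }\gamma\to\infty. \tag{22}$$

For $s\le r$ and $1\le l\le R$, (5) and (3) give
$$E\Big[\sum_{|y|\le2\sqrt R}h(W_{\tau+s+l}(y))\,\Big|\,\mathcal F_\tau\Big]=\sum_{|y|\le2\sqrt R}h(P_lP_sW_\tau(y))\ge c\,l^{-\kappa}\sum_{x\in\mathcal B}h(P_sW_\tau(x)).$$
Integrate over $l$. All times on the left lie in $[0,3R]$, and $Eh(W_t(y))=1$. Since $\kappa\le1$, we get
$$E\sum_{x\in\mathcal B}h(P_sW_\tau(x))\le\frac{C|\mathcal B|R}{\log R}. \tag{23}$$

For $r\le t\le R$, optional stopping of the martingale $h(P_{t-s}W_s(x))$ gives
$$E[h(P_rW_{t-r}(x));\,\tau>t-r]=E[h(W_t(x));\,\tau>t]+E[h(P_{t-\tau}W_\tau(x));\,t-r<\tau\le t].$$
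Sum over $x\in\mathcal B$ and integrate over $t$. By (22), (23) and translation invariance,
$$\limsup_{\gamma\to\infty}\frac1R\int_0^{R-r}E[1\wedge h(P_rW_t(0))]\,dt\le\frac CL+\frac{Cr}{\log R}.$$
The right side can be made arbitrarily small. By Lemma 6 and (21), coexistence is impossible. ∎

## References

[AM] E. Avneri, L. Mytnik. Uniqueness and longtime behavior of the completely positively correlated symbiotic branching model. arXiv:2504.04792.

[BDE] J. Blath, L. Döring, A. Etheridge. On the moments and the interface of the symbiotic branching model. *Ann. Probab.* 39 (2011).

[CFG] J. T. Cox, K. Fleischmann, A. Greven. Comparison of interacting diffusions and an application to their ergodic theory. *Probab. Theory Related Fields* 105 (1996).

[CH] P. Carmona, Y. Hu. Strong disorder implies strong localization for directed polymers in a random environment. *ALEA* 2 (2006).

[DeM] C. Dellacherie, P.-A. Meyer. *Probabilities and Potential B.* North-Holland, 1982.

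[DM1] L. Döring, L. Mytnik. Mutually catalytic branching processes and voter processes with strength of opinion. *ALEA* 9 (2012). Numbering as in arXiv:1109.6106.

[DM2] L. Döring, L. Mytnik. Longtime behavior for mutually catalytic branching with negative correlations. In *Advances in Superprocesses and Nonlinear PDEs*, Springer, 2013. Numbering as in arXiv:1109.6105.

[DP] D. Dawson, E. Perkins. Long-time behavior and coexistence in a mutually catalytic branching model. *Ann. Probab.* 26 (1998).

[EF] A. Etheridge, K. Fleischmann. Compact interface property for symbiotic branching. *Stochastic Process. Appl.* 114 (2004).

[GH] A. Greven, F. den Hollander. Phase transitions for the long-time behavior of interacting diffusions. *Ann. Probab.* 35 (2007).

[GM] P. K. Glöde, L. Mytnik. Longtime behavior of completely positively correlated symbiotic branching model. arXiv:2209.09323.

[J] S. Junk. Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.

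[KM] A. Klenke, L. Mytnik. Infinite rate mutually catalytic branching in infinitely many colonies: the longtime behavior. *Ann. Probab.* 40 (2012).

[LL] G. Lawler, V. Limic. *Random Walk: A Modern Introduction.* Cambridge University Press, 2010.

[M] L. Mytnik. Uniqueness for a mutually catalytic branching model. *Probab. Theory Related Fields* 112 (1998).

[MZ] P.-A. Meyer, W. A. Zheng. Tightness criteria for laws of semimartingales. *Ann. Inst. H. Poincaré Probab. Statist.* 20 (1984).

[S] F. Spitzer. Some theorems concerning 2-dimensional Brownian motion. *Trans. Amer. Math. Soc.* 87 (1958).

[V] R. Viveros. Directed polymer in $\gamma$-stable random environments. *Ann. Inst. H. Poincaré Probab. Statist.* 57 (2021).
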